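\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newenvironment{proof}{\trivlist\item[\hskip\labelsep{\bf Proof.}]}{\hfill$\square$\endtrivlist}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\va}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\pd}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\fA}{\mathfrak A}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

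\begin{document}

\title{Dynamics of supercritical plate equations\\
with nonlinear damping and state-dependent delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider clamped plates whose restoring force is supercritical, in the sense
that it does not map the energy space into $L_2$. We first prove a hidden
regularity theorem: in any smooth bounded planar domain, a finite energy solution
of the plate equation with an integrable load has a H\"older continuous gradient
at almost every time. From this we obtain uniqueness, the energy equality and
continuous dependence for all weak solutions. The potential may have any growth
in the gradient below the Trudinger threshold, and the monotone damping may grow
arbitrarily fast. For the Kirchhoff--Boussinesq force
$\dv(|\nabla u|^{p-2}\nabla u)$ this covers every $p\ge4$, where the earlier
theory stopped at $p=4$ and linear damping. For a wide class of nonlinear
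dampings we then construct a regular global attractor of finite fractal dimension
and a generalized exponential attractor. A state-dependent delay is allowed, and
neither large damping nor small delay is required.
\end{abstract}

\section{Introduction}

This paper concerns well-posedness and long-time behavior for the clamped plate
equation
\begin{equation}\label{eq}
\ddot u+g(\dot u)+\Delta^2u+F(u)+M(u_t)=0\ \text{ in }\Om,\qquad
u=\frac{\pd u}{\pd n}=0\ \text{ on }\pd\Om,\qquad t>0,
\end{equation}
where $\Om\subset\R^2$ is a smooth bounded domain. Dots denote time derivatives,
and $u_t(\theta)=u(t+\theta)$, $\theta\in[-h,0]$, is the history of the solution.
The damping $g$ is monotone, $F$ is a potential force, and $M$ collects the
delayed and nonconservative forces.

The leading example is the Kirchhoff--Boussinesq plate on a foundation with
delayed response,
\begin{equation}\label{KB}
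\ddot u+g(\dot u)+\Delta^2u+a\,u(t-\tau[u_t],x)
=\dv\big(|\nabla u|^{p-2}\nabla u\big)+\sigma\Delta(u^2)+q(x),\qquad p\ge4 .
\end{equation}
The energy controls $u$ in $H^2(\Om)$. In two dimensions this just fails to bound
$\nabla u$, so the first term on the right need not belong to $L_2(\Om)$. Forces
with this defect are called supercritical.

Second order equations with state-dependent delay were studied by Chueshov and
Rezounenko \cite{CR}. They obtained finite-dimensional attractors for linear
damping $k\dot u$ and for forces which are locally Lipschitz from the energy space
into $L_2$. Their result requires $h$ to be small relative to $k$ and, for
critical forces, $k$ to be large. The same Lipschitz property underlies the
general theory in \cite{CL08,CL10}. It also underlies the work on non-gradient von
Karman and Berger plates in \cite{CLW,HLW}, where finite dimension of the global
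attractor is proved without large damping; see \cite{LRR} for nonlinear damping.

Much less is known for supercritical forces, even without delay. Chueshov and
Lasiecka \cite{CL06,CL11} treated \eqref{KB} with $a=0$, $p=4$ and linear $g$; see
also the survey \cite{CLnotes}. They proved Hadamard well-posedness, the existence
of a compact attractor, and finite dimension of the attractor of strong solutions.
Their uniqueness proof follows a method of Sedenko, which has two limitations.
First, on frequencies below $\la$ one only has
$|\nabla u|^{p-2}\le C(\ln\la)^{(p-2)/2}$, and Gronwall's lemma tolerates at most
one power of the logarithm. This forces $p\le4$. Second, the difference of two
solutions is estimated in a norm weaker than the energy norm, where the
monotonicity of a nonlinear damping is of no use. To our knowledge, uniqueness of
weak solutions for the clamped plate has remained open both for $p>4$, even when
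$g=0$, and for $p=4$ with general monotone damping.

We remove both limitations by showing that a \emph{solution} cannot saturate the
Sobolev embedding for long. If $\ddot u+\Delta^2u=f$ with clamped boundary
conditions, then for some $\beta>0$
\begin{equation}\label{intro-est}
\|u\|_{L_{10}(0,1;C^{1,\beta}(\overline\Om))}
\le C\Big(\sup_{0<t<1}\big(\|u\|_{H^2}+\|\dot u\|_{L_2}\big)
+\|f\|_{L_1((0,1)\times\Om)}\Big).
\end{equation}
The energy inequality bounds both the supercritical force and an arbitrary
monotone damping in $L_1$. Thus \eqref{intro-est} applies directly to every weak
solution of \eqref{eq}.

Estimate \eqref{intro-est} is of Strichartz type. For hinged plates the equation
factors into two Schr\"odinger equations with Dirichlet conditions, for which
Strichartz estimates are known \cite{Anton,BSS}. Clamped conditions destroy this
factorization, and we argue differently. A multiplier of Rellich--Morawetz type
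shows that, on average in time, a wave of frequency $\la$ is small in a boundary
layer much thicker than its wavelength. Outside this layer we use the Strichartz
inequality in $\R^2$ on time intervals whose length depends on $\la$. The use of
such intervals is borrowed from Burq, G\'erard and Tzvetkov \cite{BGT}. For wave
equations, Strichartz estimates were combined with logarithmic inequalities in
\cite{IMM} and were applied to attractors in bounded domains in \cite{KSZ}.

Our main results are Theorems~\ref{th:hidden}, \ref{th:wp} and~\ref{th:attr}. For
equation \eqref{KB} they give the following (Corollary~\ref{co:KB}).
\begin{itemize}
\item For every $p\ge4$ and every continuous odd nondecreasing $g$, weak solutions
exist globally, are unique, satisfy the energy equality and depend continuously on
the data.
\item Let, for instance, $g(s)=ks+k_1|s|^{m-1}s$ with $k>0$, $k_1\ge0$, $m\ge1$,
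and let $p>4$ or $\sigma=0$. Then there is a compact global attractor of finite
fractal dimension, which consists of strong solutions. There are no further
restrictions on $k$, $m$, $a$ and $h$.
\end{itemize}
The potential $|\xi|^p/p$ may be replaced by one which, together with its
derivatives, grows more slowly than every $e^{\eps|\xi|^2}$. This is the natural
limit, since the integral of $e^{\eps|\nabla u|^2}$ is unbounded on large balls of
$H^2_0(\Om)$. We do not treat free edges or boundary damping.

Section~\ref{s:hidden} contains the proof of \eqref{intro-est}, and
Section~\ref{s:wp} deals with well-posedness. Dissipativity and quasi-stability
are proved in Sections~\ref{s:dis} and~\ref{s:qs}, and the attractors are
constructed in Section~\ref{s:attr}. In Section~\ref{s:ex} we check the hypotheses
for concrete plates.

\section{Hidden regularity of finite energy solutions}\label{s:hidden}

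Let $H=L_2(\Om)$ with norm $\|\cdot\|$, and let $V=H^2_0(\Om)$ with norm
$\|u\|_V=\|\Delta u\|$. We write $(f,v)=\int_\Om fv\,dx$ whenever the product is
integrable, $\|\cdot\|_\infty$ for the supremum norm in $x$, and $\nabla^2u$ for
the Hessian. The embedding $V\subset C(\overline\Om)$ is compact, and
$L_1(\Om)\subset V'$.

We use three classical inequalities. The first two are Agmon's inequality and the
Gagliardo--Nirenberg inequality (combined with the Calder\'on--Zygmund estimate):
\begin{align}
\|v\|_\infty&\le C\|v\|^{1/2}\|v\|_{H^2}^{1/2},&&v\in H^2(\Om),\label{agmon}\\
\|y\|_\infty&\le C\|y\|_{L_2}^{3/5}\|\Delta y\|_{L_4}^{2/5},
&&y\in C_0^\infty(\R^2).\label{GN}
\end{align}
The third is the Strichartz inequality \cite{Str}. If $\dot\psi=i\Delta\psi+r$ in
$J\times\R^2$ and $t_0\in J$, then
\begin{equation}\label{str}
\|\psi\|_{L_4(J\times\R^2)}\le
C\Big(\|\psi(t_0)\|_{L_2}+\int_J\|r(t)\|_{L_2}\,dt\Big),
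\end{equation}
where $C$ does not depend on the interval $J$.

\begin{theorem}[Hidden regularity]\label{th:hidden}
Let $0<\beta<1/61$ and let $I$ be an interval of length at most one. Assume that
$u\in L_\infty(I;V)$, $\dot u\in L_\infty(I;H)$ and
$\ddot u+\Delta^2u=f\in L_1(I\times\Om)$ in the sense of distributions. Then
\begin{equation}\label{hidden}
\|u\|_{L_{10}(I;C^{1,\beta}(\overline\Om))}\le
C\Big(\esssup_I\big(\|u\|_V+\|\dot u\|\big)+\|f\|_{L_1(I\times\Om)}\Big),
\end{equation}
where $C$ depends only on $\Om$ and $\beta$.
\end{theorem}

\begin{proof}
We may assume that the bracket in \eqref{hidden} equals one.

\emph{Step 1: frequency localization.} Let $A=\Delta^2$ with
$D(A)=H^4(\Om)\cap V$. For $\la=2^j$, $j\ge0$, let $P_\la$ be the spectral
projector of $A$ for the interval $[\la^4,16\la^4)$. Its range is
finite-dimensional and consists of functions smooth in $\overline\Om$. Elliptic
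regularity gives $\|v\|_{H^{4n}}\le C_n\|A^nv\|$ on $D(A^n)$. Therefore
\begin{equation}\label{bern}
\|P_\la v\|_{H^s}\le C_s\la^s\|P_\la v\|\quad(s\ge0),\qquad
\|P_\la v\|\le C\la\|v\|_{L_1(\Om)}.
\end{equation}
The first bound follows by interpolation. The second follows by duality from
$\|P_\la v\|_\infty\le C\la\|P_\la v\|$, which is a consequence of \eqref{agmon}.

Finitely many eigenfunctions contribute only a constant to \eqref{hidden}, so we
consider large $\la$. The function $w=P_\la u$ solves $\ddot w+\Delta^2w=P_\la f$.
By \eqref{bern} and \eqref{agmon}, for all $t\in I$,
\begin{equation}\label{w-bounds}
\|w\|_{H^s}\le C_s\la^{s-2},\quad \|\dot w\|_{H^s}\le C_s\la^{s},\quad
\|\nabla w\|_\infty\le C,\quad \|\nabla^2w\|_\infty\le C\la .
\end{equation}
We claim that the third bound improves on average:
\begin{equation}\label{gain}
\int_I\|\nabla w\|_\infty^{10}\,dt\le C\la^{-1/6}.
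\end{equation}

\emph{Step 2: a multiplier estimate.} Let $d(x)$ be the distance to $\pd\Om$, and
let $\nu$ be a smooth vector field on $\overline\Om$ which equals $\nabla d$ near
$\pd\Om$. Fix a smooth nondecreasing function $m$ with $m(s)=s$ for $s\le1$ and $m$
constant for $s\ge2$. Put
\[
\ell=\la^{-1/2},\qquad b=\ell\,m(d/\ell)\,\nu,\qquad
X=b\cdot\nabla+\tfrac12\dv b .
\]
For large $\la$ the field $b$ is smooth on $\overline\Om$ and vanishes on
$\pd\Om$. Moreover,
\[
\pd_ib_l=m'(d/\ell)\,\nu_i\nu_l+O(\ell),\qquad
|\nabla^nb|\le C\ell^{1-n},\quad 0\le n\le3 .
\]
Since $b=0$ on $\pd\Om$, we have $(v,Xv)=0$ for every $v\in H^1(\Om)$, and also
$Xw\in V$. With summation over repeated indices,
\[
\pd_{ij}Xw=X\pd_{ij}w+\pd_ib_l\,\pd_{lj}w+\pd_jb_l\,\pd_{li}w
+O\big(\ell^{-1}|\nabla w|+\ell^{-2}|w|\big).
\]
Hence, by \eqref{w-bounds},
\[
(\Delta^2w,Xw)=(\pd_{ij}w,\pd_{ij}Xw)
=2\int_\Om m'(d/\ell)\,|\nabla^2w\,\nu|^2dx+O\big(\ell+(\la\ell)^{-1}\big).
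\]
The error here is $O(\la^{-1/2})$. Since $(\dot w,X\dot w)=0$, the equation gives
\[
\frac{d}{dt}(\dot w,Xw)+(\Delta^2w,Xw)=(P_\la f,Xw).
\]
We have $\|Xw\|\le C(\ell\la^{-1}+\la^{-2})\le C\la^{-3/2}$, and
$\int_I\|P_\la f\|\,dt\le C\la$ by \eqref{bern}. Integrating over $I$ we find
\begin{equation}\label{layer}
\int_I\int_{\{d<\ell\}}|\nabla^2w\,\nu|^2\,dx\,dt\le C\la^{-1/2}.
\end{equation}

\emph{Step 3: the boundary layer.} Put $\ell_1=\la^{-5/6}$, so that
$\la^{-1}\le\ell_1\le\ell/2$. Let $\chi=\chi_0(d/\ell_1)$, where $\chi_0$ is
smooth, $0\le\chi_0\le1$, $\chi_0=1$ on $[0,1]$ and $\chi_0=0$ on $[2,\infty)$. The
vector $\nabla w$ vanishes on $\pd\Om$, and its derivative along the inner normal
lines is $\nabla^2w\,\nu$. The Poincar\'e inequality on these lines gives
\[
\|\chi\nabla w\|^2\le C\ell_1^2\int_{\{d<\ell\}}|\nabla^2w\,\nu|^2dx .
\]
Also $\|\chi\nabla w\|_{H^2}\le C\la$ by \eqref{w-bounds}. Using
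$\|\nabla w\|_\infty\le C$, then \eqref{agmon} and \eqref{layer}, we obtain
\begin{equation}\label{near}
\int_I\|\chi\nabla w\|_\infty^{10}dt\le C\int_I\|\chi\nabla w\|_\infty^{4}dt
\le C\la^2\ell_1^2\la^{-1/2}=C\la^{-1/6}.
\end{equation}

\emph{Step 4: the interior.} Let $y=(1-\chi)\pd_jw$, $j\in\{1,2\}$, extended by
zero to $\R^2$. It is smooth and compactly supported in $x$, and
\[
\ddot y+\Delta^2y=r:=(1-\chi)\pd_jP_\la f-[\Delta^2,\chi]\,\pd_jw
\quad\text{in }I\times\R^2 .
\]
Thus $\psi=\dot y+i\Delta y$ solves $\dot\psi=i\Delta\psi+r$. The $L_2$ norm of the
commutator term is at most
$C\sum_{n=1}^4\ell_1^{-n}\la^{3-n}\le C\la^{17/6}$. So \eqref{bern} and
\eqref{w-bounds} give
\[
\|y\|\le C\la^{-1},\qquad \|\psi\|\le C\la,\qquad
\|r(t)\|\le C\la^2\|f(t)\|_{L_1(\Om)}+C\la^{17/6}.
\]
Divide $I$ into at most $2\la^{11/6}$ intervals $J$ of length at most
$\la^{-11/6}$. Call $J$ good if $\|f\|_{L_1(J\times\Om)}\le\la^{-1}$. On a good
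interval \eqref{str} yields $\|\Delta y\|_{L_4(J\times\R^2)}\le C\la$, and then by
\eqref{GN}
\[
\int_J\|y\|_\infty^{10}dt\le C\la^{-6}\int_J\|\Delta y\|_{L_4}^4dt\le C\la^{-2}.
\]
There are at most $\la$ remaining intervals. Their total length is at most
$\la^{-5/6}$, and $\|y\|_\infty\le C$ on them. Consequently
$\int_I\|y\|_\infty^{10}dt\le C\la^{-1/6}$. Together with \eqref{near} this proves
\eqref{gain}.

\emph{Step 5: summation.} Interpolation and \eqref{w-bounds} give
$\|w\|_{C^{1,\beta}}\le C\la^\beta\|\nabla w\|_\infty^{1-\beta}$. By \eqref{gain}
and H\"older's inequality,
\[
\|P_\la u\|_{L_{10}(I;C^{1,\beta}(\overline\Om))}\le C\la^{\beta-(1-\beta)/60}.
\]
The exponent is negative for $\beta<1/61$, so we can sum over $\la=2^j$.
\end{proof}

We make no claim that the exponents are optimal. From now on we fix
$\alpha=1/100$ and write
\[
|u|_*=\|u\|_{C^{1,\alpha}(\overline\Om)},\qquad
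V_*=V\cap C^{1,\alpha}(\overline\Om).
\]
We also need a form of the Brezis--Gallouet inequality \cite{BG}.

\begin{lemma}\label{le:BG}
For all $z\in V_*$ and $N\ge1$ we have
$\|\nabla z\|_\infty\le C\big(N\|z\|_V+e^{-N^2}|z|_*\big)$.
\end{lemma}

\begin{proof}
The extension $v$ of $\nabla z$ by zero belongs to $H^1(\R^2)\cap C^\alpha(\R^2)$.
Let $\rho_r$ be a standard mollifier at scale $r\le1/e$. Then
$\|v-\rho_r*v\|_\infty\le Cr^\alpha|z|_*$ and
\[
\|\rho_r*v\|_\infty\le\|\rho_r\|_{H^{-1}}\|v\|_{H^1}\le C(\ln 1/r)^{1/2}\|z\|_V .
\]
It remains to take $r^\alpha=e^{-N^2}$.
\end{proof}

\section{Well-posedness and the dynamical system}\label{s:wp}

As in \cite{CR}, the phase space is
\[
W=C([-h,0];V)\cap C^1([-h,0];H),\qquad
|\va|_W^2=\max_{\theta\in[-h,0]}\big(\|\va(\theta)\|_V^2+\|\dot\va(\theta)\|^2\big).
\]
Our basic hypotheses on the damping and the force are the following.
\begin{itemize}
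\item[\bf(G1)] \emph{The function $g:\R\to\R$ is continuous, odd and
nondecreasing.}
\item[\bf(F1)] \emph{The map $F:V\to L_1(\Om)$ is of class $C^1$, and $F$, $F'$ are
bounded on bounded sets. There is a functional $\Pi$ on $V$ such that
$\Pi'(u)v=(F(u),v)$ and}
\begin{equation}\label{lower}
\Pi(u)\ge1-\tfrac14\|u\|_V^2 .
\end{equation}
\item[\bf(F2)] \emph{$F(0)\in H$. If $u^1,u^2\in V_*$, $\|u^i\|_V\le R$ and
$z=u^1-u^2$, then}
\begin{equation}\label{F2}
\|F(u^1)-F(u^2)\|\le C_RK\big(\|z\|_V+\|\nabla z\|_\infty\big),\qquad
K=1+|u^1|_*+|u^2|_* .
\end{equation}
\end{itemize}
The case $g=0$ is allowed, and the constant $1$ in \eqref{lower} is only a
normalization. The force is required to be in $H$ only when $u\in V_*$. Since
$\Pi''$ is symmetric, $(F'(u)z,v)=(F'(u)v,z)$. Therefore (F1) implies, for
$\|u^i\|_V\le R$,
\begin{equation}\label{weakcont}
\begin{gathered}
\|F(u^1)-F(u^2)\|_{L_1}\le C_R\|z\|_V,\\
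|\Pi(u^1)-\Pi(u^2)|+\|F(u^1)-F(u^2)\|_{V'}\le C_R\|z\|_\infty .
\end{gathered}
\end{equation}
We introduce the energies
\[
\cP(u)=\tfrac12\|u\|_V^2+\Pi(u),\qquad E(u,v)=\tfrac12\|v\|^2+\cP(u),\qquad
\cE(\va)=\max_{\theta\in[-h,0]}E(\va(\theta),\dot\va(\theta)).
\]
The functional $\cE$ is continuous on $W$ and bounded on bounded sets, and
$\cE(\va)\ge1+\frac14|\va|_W^2$. Concerning the delay term we assume:
\begin{itemize}
\item[\bf(M1)] \emph{$M$ maps $W$ into $H$, and there is $\delta\in(0,1)$ such that
for $|\va^i|_W\le R$}
\[
\|M(\va^1)-M(\va^2)\|\le C_R\max_{\theta\in[-h,0]}
\|\va^1(\theta)-\va^2(\theta)\|_{H^{2-\delta}} .
\]
\item[\bf(M2)] \emph{$\|M(\va)\|^2\le C\,\cE(\va)$ for all $\va\in W$.}
\end{itemize}
Condition (M1) is the hypothesis (M4) of \cite{CR}. Every $\va$ with
$\va\in L_\infty(-h,0;V)$ and $\dot\va\in L_\infty(-h,0;H)$ is the limit in
$C([-h,0];H^{2-\delta})$ of a bounded sequence in $W$. Thus $M$ extends uniquely to
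such $\va$ with (M1) preserved, and we use this extension. Put
$Q_T=(0,T)\times\Om$.

\begin{definition}\label{de:weak}
Let $\va\in W$ and $0<T_*\le\infty$. A function $u$ is a weak solution of
\eqref{eq} on $[0,T_*)$ with initial function $\va$ if
\[
u\in L_\infty(-h,T;V),\qquad \dot u\in L_\infty(-h,T;H),\qquad
g(\dot u)\dot u\in L_1(Q_T)
\]
for every $T<T_*$, the equation holds in the sense of distributions, $u_0=\va$ and
$\dot u(+0)=\dot\va(0)$.
\end{definition}

By monotonicity,
\begin{equation}\label{gsplit}
|g(s)|\le g(N)+N^{-1}g(s)s,\qquad s\in\R,\ N>0 .
\end{equation}
Hence $g(\dot u)\in L_1(Q_T)$ and $\ddot u\in L_1(0,T;V')$, which gives a meaning
to $\dot u(+0)$.

\begin{theorem}[Well-posedness]\label{th:wp}
Assume (G1), (F1), (F2), (M1) and (M2). Every $\va\in W$ gives rise to a weak
solution on $[0,\infty)$, and weak solutions are unique on every interval
$[0,T_*)$. For every $T>0$,
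\[
u\in C([-h,T];V)\cap C^1([-h,T];H)\cap L_{10}(0,T;C^{1,\alpha}(\overline\Om)),
\]
and $E(t)=E(u(t),\dot u(t))$ satisfies
\begin{equation}\label{energy}
E(t)+\int_0^t(g(\dot u),\dot u)\,ds=E(0)-\int_0^t(M(u_s),\dot u)\,ds .
\end{equation}
If $|\va^i|_W\le\varrho$ and $0<\vartheta<1$, then the corresponding solutions
satisfy
\begin{equation}\label{holder}
|u^1_t-u^2_t|_W\le C_{\varrho,T,\vartheta}\,|\va^1-\va^2|_W^{\vartheta},
\qquad 0\le t\le T.
\end{equation}
\end{theorem}

We begin with an energy identity in the spirit of Lions and Strauss \cite{LS}. Let
$G(s)=\int_0^sg$ and let $G^*$ be its convex conjugate. Both functions are even and
nonnegative. Young's inequality reads $|\gamma v|\le G^*(\gamma)+G(v)$, and
$\gamma v=G^*(\gamma)+G(v)$ if and only if $\gamma=g(v)$. We write
$e_z=\frac12(\|\dot z\|^2+\|z\|_V^2)$.

\begin{lemma}\label{le:energy}
Let $z\in L_\infty(0,T;V)$, $\dot z\in L_\infty(0,T;H)$ and
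$\ddot z+\Delta^2z+\gamma=f\in L_1(0,T;H)$. Assume that
$\gamma=\gamma^1-\gamma^2$ and $\dot z=v^1-v^2$, where $\gamma^i$, $v^i$,
$G^*(\gamma^i)$ and $G(v^i)$ belong to $L_1(Q_T)$. Then
$z\in C([0,T);V)\cap C^1([0,T);H)$ and
\begin{equation}\label{en-lin}
e_z(t)+\int_s^t(\gamma,\dot z)=e_z(s)+\int_s^t(f,\dot z),\qquad 0\le s\le t<T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $T'<T$ and put $[z]_\eps(t)=\eps^{-1}\int_t^{t+\eps}z$ for $t\in[0,T']$. Then
$[\dot z]_\eps$ takes values in $V$ and $[\ddot z]_\eps$ in $H$, so the averaged
equation can be tested with $[\dot z]_\eps$. Thus \eqref{en-lin} holds for
$[z]_\eps$ and for $[z]_\eps-[z]_{\eps'}$, with $\gamma$ and $f$ averaged in the
same way. By the inequalities of Young and Jensen,
\[
\big|[\gamma^i]_\eps\,[v^j]_{\eps'}\big|\le[G^*(\gamma^i)]_\eps+[G(v^j)]_{\eps'} .
\]
The right side converges in $L_1(Q_{T'})$ as $\eps,\eps'\to0$, so these products
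are uniformly integrable. They also converge in measure. By Vitali's theorem,
$[\gamma]_\eps[\dot z]_{\eps'}\to\gamma\dot z$ in $L_1(Q_{T'})$.

It follows that the oscillation over $[0,T']$ of the energy of
$[z]_\eps-[z]_{\eps'}$ tends to zero. Its integral over $[0,T']$ tends to zero as
well. Hence $([z]_\eps,[\dot z]_\eps)$ is a Cauchy family in
$C([0,T'];V\times H)$, and we can pass to the limit in \eqref{en-lin}.
\end{proof}

\subsubsection*{Proof of Theorem~\ref{th:wp}}

\emph{Step 1: regularity and the energy equality.} Let $u$ be as in
Definition~\ref{de:weak}, but with $g(\dot u)$ replaced by a function $\gamma$ such
that $\gamma,G^*(\gamma),G(\dot u)\in L_1(Q_T)$ for all $T<T_*$. Weak solutions are
a particular case.

The function $\gamma+F(u)+M(u_t)$ is in $L_1(Q_T)$. Theorem~\ref{th:hidden} gives
$|u|_*\in L_{10}(0,T)$. By (F2),
\begin{equation}\label{FinH}
\|F(u)\|\le C_R(1+|u|_*)^2\quad\text{if }\|u\|_V\le R,
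\end{equation}
so $F(u)\in L_2(Q_T)$. Now Lemma~\ref{le:energy} gives the continuity of
$(u,\dot u)$ in $V\times H$ and the identity \eqref{en-lin} for $u$.

Next, $\frac{d}{dt}\Pi([u]_\eps)=(F([u]_\eps),[\dot u]_\eps)$. The functions
$F([u]_\eps)$ converge to $F(u)$ in $L_1(Q_T)$ and are bounded in $L_2(Q_T)$ by
\eqref{FinH}. So they converge weakly in $L_2(Q_T)$, while $[\dot u]_\eps\to\dot u$
strongly. Thus $\frac{d}{dt}\Pi(u)=(F(u),\dot u)$, and \eqref{energy} holds with
$\gamma$ in place of $g(\dot u)$.

For a weak solution, \eqref{energy}, (M2) and Gronwall's lemma bound
$\max_{t\le T}\cE(u_t)$ and the integral of $g(\dot u)\dot u$. With \eqref{gsplit}
and Theorem~\ref{th:hidden} we get
\begin{equation}\label{apriori}
\max_{t\le T}|u_t|_W+\int_0^T(g(\dot u),\dot u)\,dt+\int_0^T|u|_*^{10}dt
\le C_{\varrho,T}\quad\text{if }|\va|_W\le\varrho .
\end{equation}

\emph{Step 2: existence.} Let $u^n$ be the Galerkin approximations built on the
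eigenfunctions of $A$. Their initial functions are the projections of $\va$, which
converge to $\va$ in $W$. They exist locally by Peano's theorem for delay equations
and satisfy \eqref{energy}. Hence they are global, and the first two terms in
\eqref{apriori} are bounded uniformly in $n$. By \eqref{gsplit}, the functions
$g(\dot u^n)$ are uniformly integrable. Along a subsequence we have, for every $T$,
\[
u^n\to u\ \text{ in }C([-h,T];H^{2-\delta}),\qquad
g(\dot u^n)\rightharpoonup\gamma\ \text{ in }L_1(Q_T).
\]
The equation shows that each Fourier coefficient of $\dot u^n$ is equicontinuous.
So we also have $(u^n(t),\dot u^n(t))\rightharpoonup(u(t),\dot u(t))$ in
$V\times H$ for every $t\ge0$. By \eqref{weakcont} and (M1), $u$ solves \eqref{eq}
with $\gamma$ in place of $g(\dot u)$.

Weak lower semicontinuity, \eqref{energy} for $u^n$, and \eqref{weakcont} give
\[
\int_{Q_T}\big(G^*(\gamma)+G(\dot u)\big)
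\le\liminf_{n\to\infty}\int_{Q_T}g(\dot u^n)\dot u^n
\le E(0)-E(T)-\int_0^T(M(u_s),\dot u)\,ds .
\]
In particular Step 1 applies to $u$, and it shows that the right side equals
$\int_{Q_T}\gamma\dot u$. Thus Young's inequality is an equality almost everywhere,
that is, $\gamma=g(\dot u)$.

\emph{Step 3: uniqueness and continuous dependence.} Let $u^1,u^2$ be weak
solutions, $z=u^1-u^2$ and $Y(t)=\max_{0\le s\le t}|z_s|_W$.
Lemma~\ref{le:energy} and the monotonicity of $g$ give
\[
Y(t)\le Y(0)+2\int_0^t\big(\|F(u^1)-F(u^2)\|+\|M(u^1_s)-M(u^2_s)\|\big)ds .
\]
By \eqref{F2}, Lemma~\ref{le:BG} and (M1), for every $N\ge1$ the integrand is at
most $CK\big(NY+e^{-N^2}|z|_*\big)$. Both $K$ and $|z|_*$ are bounded in
$L_{10}(0,T)$ by \eqref{apriori}. Gronwall's lemma yields
\[
Y(T)\le\big(Y(0)+Ce^{-N^2}\big)e^{CN},\qquad C=C_{\varrho,T}.
\]
If $Y(0)=0$, we let $N\to\infty$ and obtain uniqueness. If $0<Y(0)\le1/e$, the
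choice $e^{-N^2}=Y(0)$ gives \eqref{holder}. For $Y(0)>1/e$, \eqref{holder} follows
from \eqref{apriori}. \hfill$\square$

\medskip
Thus the formula $S_t\va=u_t$ defines a dynamical system $(S_t,W)$, and
$(t,\va)\mapsto S_t\va$ is continuous.

\section{Long-time behavior: dissipativity}\label{s:dis}

We now add coercivity assumptions.
\begin{itemize}
\item[\bf(G2)] \emph{$g\in C^1(\R)$ is convex on $\R_+$, and $k:=g'(0)>0$.}
\item[\bf(F3)] \emph{There are $c_0,C_0>0$ such that
$\|u\|_V^2+(F(u),u)\ge c_0\cP(u)-C_0$ on $V$. For every $\eta>0$ there is $C_\eta$
such that $\|u\|^2\le\eta\cP(u)+C_\eta$ on $V$.}
\item[\bf(M3)] \emph{For every $\eta>0$ there is $C_\eta$ such that
$\|M(\va)\|^2\le\eta\,\cE(\va)+C_\eta$ on $W$.}
\end{itemize}
Hypothesis (F3) is the usual one, see \cite{CL08,CR}. Its second part implies (M3)
for $M(\va)=a\va(-\tau[\va])$, whatever $a$ and $h$ are.

\begin{proposition}\label{pr:dis}
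Assume the hypotheses of Theorem~\ref{th:wp} together with (G2), (F3) and (M3).
Then $(S_t,W)$ has a closed bounded forward invariant absorbing set $\cB$.
\end{proposition}

\begin{proof}
We use the standard Lyapunov function, with a weight adapted to the energy level
and to the growth of $g$. We claim that there is $\Lambda_0$ with the following
property. For each $\Lambda\ge\Lambda_0$ there is $T_\Lambda$ such that
$\cE(\va)\le\Lambda$ implies
\begin{equation}\label{halving}
\cE(S_t\va)\le2\Lambda\ \text{ for }t\ge0,\qquad
\cE(S_t\va)\le\Lambda/2\ \text{ for }t\ge T_\Lambda .
\end{equation}
Repeated use of \eqref{halving} shows that
$\cB=\{\va:\cE(S_t\va)\le2\Lambda_0\text{ for all }t\ge0\}$ is then the required
set.

Let $\eta>0$ be small, to be fixed below, and put $U=(\eta\Lambda)^{1/2}$. Since
$V\subset C(\overline\Om)$ is compact, the second inequality in (F3) remains true
with $\|u\|_\infty$ in place of $\|u\|$. Hence, if $\Lambda\ge\Lambda_0(\eta)$,
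\begin{equation}\label{U}
\|u(t)\|_\infty\le U,\qquad\|M(u_t)\|\le U
\qquad\text{as long as }\cE(u_t)\le4\Lambda .
\end{equation}
Define $N$ by $g(N)=U$, and put $\mu=N/U$ and $D=(g(\dot u),\dot u)$. By (G2) the
ratio $g(s)/s$ is nondecreasing for $s>0$ and is at least $k$. Therefore
\[
\mu\le1/k,\qquad k\|\dot u\|^2\le D,\qquad s^2\le N^2+\mu\,g(s)s .
\]
The last inequality, \eqref{gsplit} and \eqref{U} give
\[
|(M(u_t),\dot u)|\le\frac{\mu U^2}{2}+\frac{\|\dot u\|^2}{2\mu}
\le\frac D2+\frac{1+|\Om|}{2}\,\mu U^2,\qquad
|(g(\dot u),u)|\le|\Om|U^2+\frac D\mu .
\]
Let $\cV=E+\kappa\mu(u,\dot u)$. From \eqref{energy}, the equation and (F3) we
obtain
\[
\dot\cV\le-\frac D2+C\mu U^2+\kappa\mu\Big[\Big(1+\frac{c_0}2\Big)\|\dot u\|^2
-c_0E+C_0+\frac D\mu+CU^2\Big],
\]
where $C$ depends only on $\Om$. We have $\mu\le1/k$ and
$\mu\|\dot u\|^2\le D/k^2$. So we can fix $\kappa>0$, depending only on $k$, $c_0$
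and $\Om$, such that $\frac34E\le\cV\le\frac54E$ and
\[
\dot\cV\le-c_1\mu\big(\cV-C_1(\eta\Lambda+1)\big).
\]
The constants $c_1,C_1>0$ do not depend on $\eta$ or $\Lambda$. Choose first $\eta$
and then $\Lambda_0$ so that $C_1(\eta\Lambda+1)\le\Lambda/4$ for
$\Lambda\ge\Lambda_0$. As long as $\cE(u_t)\le4\Lambda$, we get
\[
E(t)\le\tfrac53\Lambda e^{-c_1\mu t}+\tfrac13\Lambda\le2\Lambda .
\]
By continuity the level $4\Lambda$ is never reached, and \eqref{halving} follows.
\end{proof}

\section{Long-time behavior: quasi-stability}\label{s:qs}

In this section we apply Theorem~\ref{th:hidden} to the difference of two
solutions. This requires two more hypotheses.
\begin{itemize}
\item[\bf(G3)] \emph{$g'(s)\le C(1+sg(s))$ for all $s\in\R$.}
\item[\bf(F4)] \emph{In the notation of (F2),}
\[
\|F(u^1)-F(u^2)-F'(u^2)z\|\le C_RK\,|z|_*\big(\|z\|_V+|z|_*\big).
\]
\end{itemize}
Conditions like (G3) appear in \cite{CL10}. Hypotheses (G1)--(G3) hold for
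$g(s)=ks+k_1|s|^{m-1}s$ with $k>0$, $k_1\ge0$, $m\ge1$, and also for
$g(s)=k\sinh s$.

\begin{theorem}[Quasi-stability]\label{th:qs}
Assume the hypotheses of Theorem~\ref{th:wp} together with (G2), (G3) and (F4), and
put $T=h+8/k$. Let $u^1,u^2$ be solutions with $|u^i_t|_W\le R$ for all $t\ge0$.
Then $z=u^1-u^2$ satisfies
\begin{align}
\max_{0\le t\le T}|z_t|_W&\le C_R|z_0|_W,\label{lip}\\
|z_T|_W&\le\tfrac12|z_0|_W+C_R\max_{-h\le s\le T}\|z(s)\|.\label{qs1}
\end{align}
Consequently, for all $t\ge0$,
\begin{equation}\label{qs2}
|z_t|_W\le C_R\,2^{-t/T}|z_0|_W+C_R\max_{-h\le s\le t}\|z(s)\| .
\end{equation}
\end{theorem}

\begin{proof}
Constants in this proof may depend on $R$ and $T$. We have
\[
\ddot z+\Delta^2z+\zeta\dot z+F_{12}+M_{12}=0,
\]
where $F_{12}=F(u^1)-F(u^2)$, $M_{12}=M(u^1_t)-M(u^2_t)$ and
$\zeta=\int_0^1g'(\dot u^2+s\dot z)\,ds$. By (G2),
$k\le\zeta\le g'(\dot u^1)+g'(\dot u^2)$. So (G3) and \eqref{apriori} give
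\begin{equation}\label{zetaK}
\|\zeta\|_{L_1(Q_T)}+\|K\|_{L_{10}(0,T)}\le C .
\end{equation}
Put $D(s,t)=\int_s^t(\zeta\dot z,\dot z)$. By Lemma~\ref{le:energy},
\begin{equation}\label{en-diff}
e_z(t)+D(s,t)=e_z(s)-\int_s^t(F_{12}+M_{12},\dot z).
\end{equation}

\emph{Step 1: the Lipschitz estimate.} Let
$\cN(t)^2=\max_{0\le s\le t}|z_s|_W^2+D(0,t)$. The Cauchy--Schwarz inequality and
\eqref{zetaK} give $\|\zeta\dot z\|_{L_1(Q_t)}\le CD(0,t)^{1/2}$. Fix $\beta=1/70$,
so that $\alpha<\beta<1/61$. By \eqref{weakcont}, (M1) and
Theorem~\ref{th:hidden},
\begin{equation}\label{z-hidden}
\|\zeta\dot z+F_{12}+M_{12}\|_{L_1(Q_t)}
+\|z\|_{L_{10}(0,t;C^{1,\beta}(\overline\Om))}\le C\cN(t),\qquad 0<t\le T,
\end{equation}
with $C$ independent of $t$. Now \eqref{F2}, \eqref{zetaK} and H\"older's
inequality give $\int_0^t\|F_{12}+M_{12}\|\le Ct^{4/5}\cN(t)$. Hence
\eqref{en-diff} implies
\[
\cN(t)^2\le2|z_0|_W^2+Ct^{4/5}\cN(t)^2 .
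\]
Thus $\cN(t_0)\le2|z_0|_W$ for some $t_0=t_0(R)>0$. Repeating the argument on
successive intervals we obtain $\cN(T)\le C|z_0|_W$, which contains \eqref{lip}.

\emph{Step 2: the forces are of lower order.} Put
\[
\Theta=\max_{[-h,T]}\|z\|_{H^{2-\delta}}+\Big(\int_0^T|z|_*^{10}dt\Big)^{1/10},
\qquad n=\max_{[-h,T]}\|z\| .
\]
Since $\delta<1$, we have $\|z\|_\infty\le C\Theta$ on $[-h,T]$. The embeddings
$V\subset H^{2-\delta}$ and $C^{1,\beta}\subset C^{1,\alpha}$ are compact.
Therefore Ehrling's lemma, \eqref{z-hidden} and Step 1 give
\begin{equation}\label{Theta}
\Theta\le\eps|z_0|_W+C_\eps n\qquad\text{for every }\eps>0 .
\end{equation}
As in \cite{CL08,CL10}, we extract a total derivative from the work of $F_{12}$.
Let $Z=\Pi(u^1)-\Pi(u^2)-(F(u^2),z)$. Then
\begin{equation}\label{decomp}
\int_s^t(F_{12},\dot z)=Z(t)-Z(s)-\int_s^t\big(F_{12}-F'(u^2)z,\dot u^2\big).
\end{equation}
For the averages $[u^i]_\eps$ this is the chain rule and the symmetry of $\Pi''$.
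The passage to the limit is the same as in Step 1 of the proof of
Theorem~\ref{th:wp}. Indeed, the first factors in both integrals converge in
$L_1(Q_T)$ by (F1), and they are bounded in $L_2(Q_T)$ by (F2), (F4) and
\eqref{apriori}.

By (F1), $|Z|\le C\|z\|_V\|z\|_\infty\le C\Theta|z_0|_W$. By (F4), \eqref{zetaK},
\eqref{z-hidden} and Step 1, the last integral in \eqref{decomp} is at most
\[
C\int_0^TK|z|_*\big(\|z\|_V+|z|_*\big)dt\le C\Theta|z_0|_W .
\]
Finally, $\|M_{12}\|\le C\Theta$ by (M1). So \eqref{en-diff} becomes
\begin{equation}\label{almost}
e_z(t)+D(s,t)\le e_z(s)+C\Theta|z_0|_W,\qquad0\le s\le t\le T .
\end{equation}

\emph{Step 3: decay.} Testing the equation with $z$ gives
\[
\int_0^T\|z\|_V^2=\int_0^T\|\dot z\|^2-(\dot z,z)\Big|_0^T
-\int_0^T(\zeta\dot z+F_{12}+M_{12},z).
\]
By \eqref{z-hidden} and Step 1, the last two terms are bounded by
$C\Theta|z_0|_W$. Using $\zeta\ge k$ and \eqref{almost} we find
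\[
\int_0^Te_z\le k^{-1}D(0,T)+C\Theta|z_0|_W\le k^{-1}e_z(0)+C\Theta|z_0|_W .
\]
Now take $t\in[T-h,T]$ and average \eqref{almost} over $s\in[0,T-h]$. Since
$k(T-h)=8$, we obtain
\[
|z_T|_W^2\le\tfrac18|z_0|_W^2+C\Theta|z_0|_W .
\]
With \eqref{Theta} and Young's inequality this gives
$|z_T|_W^2\le\frac14|z_0|_W^2+Cn^2$, and hence \eqref{qs1}. Iteration of
\eqref{qs1}, followed by \eqref{lip} on the last interval, gives \eqref{qs2}.
\end{proof}

\begin{remark}{\rm
For a critical force, the energy bounds alone control the last integral in
\eqref{decomp} only by $C\int\|\dot u^2\|\,\|z\|_V^2$. This term is usually handled
by a gradient structure, by large damping, or by compactness of the attractor
\cite{CL10,CLW,HLW}. Theorem~\ref{th:hidden} turns it into a lower order term. For
this reason \eqref{qs2} holds for all bounded trajectories, with a rate which
depends only on $k$ and $h$.}
\end{remark}

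\section{Global and exponential attractors}\label{s:attr}

A \emph{global attractor} is a closed bounded strictly invariant set which
uniformly attracts every bounded set. Following \cite{CL08,CR}, a \emph{generalized
exponential attractor} is a compact forward invariant set in $W$ which attracts
bounded sets exponentially in $W$ and has finite fractal dimension in some larger
space.

\begin{theorem}[Attractors]\label{th:attr}
Assume (G1)--(G3), (F1)--(F4) and (M1)--(M3). Then the following statements hold.
\begin{enumerate}
\item The system $(S_t,W)$ has a compact global attractor $\fA$, and the fractal
dimension of $\fA$ in $W$ is finite.
\item There is $R_*$ such that every full trajectory in $\fA$ satisfies
\begin{equation}\label{reg}
\|\ddot u(t)\|+\|\dot u(t)\|_V+\|u(t)\|_{H^4}\le R_*
\quad\text{for almost all }t\in\R .
\end{equation}
\item The system has a generalized exponential attractor whose dimension is finite
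in $C([-h,0];H)$.
\end{enumerate}
Hypotheses (F3) and (M3) may be replaced by the existence of a closed bounded
forward invariant absorbing set.
\end{theorem}

\begin{proof}
Let $\cB$ be the absorbing set. We use the covering argument for quasi-stable
systems (see \cite{Ch15}), which we recall for completeness.

By \eqref{lip}, the map $\va\mapsto u|_{[-h,T]}$ is Lipschitz from $\cB$ into
$C([-h,T];V)\cap C^1([-h,T];H)$. The unit ball of this space is precompact in
$C([-h,T];H)$. So \eqref{qs1} provides a number $N_0\ge2$ with the following
property. Every subset of $\cB$ of diameter at most $r$ splits into at most $N_0$
parts whose images under $S_T$ have diameter at most $3r/4$. By induction,
$S_{jT}\cB$ contains a $C(3/4)^j$-net $\Sigma_j$ with at most $N_0^j$ points.

It follows that the system is asymptotically compact. Being dissipative, it has a
compact global attractor $\fA$. Since $\fA\subset S_{jT}\cB$ for all $j$, the
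fractal dimension of $\fA$ is at most $d_0=\ln N_0/\ln(4/3)$.

Next let $\cM=\fA\cup\bigcup_{i,j\ge0}S_{iT}\Sigma_j$. This set is forward
invariant under $S_T$ and attracts $S_{jT}\cB$ exponentially. For each $l$, all but
at most $l^2N_0^l$ of its points lie in $S_{lT}\cB$. Hence $\cM$ is compact and has
dimension at most $d_0$ in $W$. The set $\bigcup_{0\le t\le T}S_t\cM$ is compact and
forward invariant, and by \eqref{lip} it attracts bounded sets exponentially. The
map $(t,\va)\mapsto S_t\va$ is Lipschitz from $[0,T]\times\cM$ into $C([-h,0];H)$.
So this set has dimension at most $d_0+1$ in that space.

To prove \eqref{reg}, take a full trajectory $u$ in $\fA$. Apply \eqref{qs2} to
$u(\cdot+\eps)$ and $u$, and let the initial time tend to $-\infty$. This gives
\[
|u_{t+\eps}-u_t|_W\le C\sup_{s\in\R}\|u(s+\eps)-u(s)\|\le C\eps ,
\]
so $\ddot u$ is bounded in $H$ and $\dot u$ is bounded in $V$. In particular
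$g(\dot u)$ is bounded in $L_\infty(\Om)$. By the equation and (F1), $\Delta^2u$ is
bounded in $L_1(\Om)$. Then \eqref{bern} gives $\|P_\la u\|\le C\la^{-3}$ and
$\|P_\la u\|_{H^{5/2}}\le C\la^{-1/2}$. Thus $u$ is bounded in
$H^{5/2}(\Om)\subset C^{1,\alpha}(\overline\Om)$. By \eqref{FinH}, $F(u)$ is
bounded in $H$. The equation and elliptic regularity now bound $u$ in $H^4(\Om)$.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{Local potentials}

Let $\Phi(s,\xi)$ be a $C^3$ function on $\R\times\R^2$ with locally Lipschitz
third derivatives. Assume that for all $\eps,R>0$
\begin{equation}\label{subgauss}
|\nabla^j\Phi(s,\xi)|\le C_{\eps,R}\,e^{\eps|\xi|^2},\qquad|s|\le R,\quad0\le j\le4
\end{equation}
(almost everywhere for $j=4$). For $q\in H$ put
\[
\Pi(u)=\int_\Om\big(\Phi(u,\nabla u)-qu\big)dx,\qquad
F(u)=\Phi_s(u,\nabla u)-\dv\Phi_\xi(u,\nabla u)-q .
\]

\begin{proposition}\label{pr:local}
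This force satisfies (F2), (F4), and all of (F1) except possibly the lower bound
\eqref{lower}.
\end{proposition}

\begin{proof}
With $Ju=(u,\nabla u)$, $B=\Phi_{\xi\xi}$ and $b=\Phi_s-\xi\cdot\Phi_{s\xi}$ we have
\[
F(u)=b(Ju)-B(Ju):\nabla^2u-q .
\]
The functions $B$, $b$ and their derivatives of order at most two obey bounds of
the form \eqref{subgauss}. Let $F'$ be the formal linearization of $F$. For
$\|u^i\|_V\le R$ put
\[
\omega=C_{\eps,R}\big(e^{\eps|\nabla u^1|^2}+e^{\eps|\nabla u^2|^2}\big),\qquad
m=1+|\nabla^2u^1|+|\nabla^2u^2| .
\]
Taylor's formula gives the pointwise bounds
\begin{align*}
|F(u^1)-F(u^2)|&\le\omega\big(|\nabla^2z|+m|Jz|\big),\\
|F(u^1)-F(u^2)-F'(u^2)z|&\le\omega|Jz|\big(|\nabla^2z|+m|Jz|\big),\\
|F'(u^1)v-F'(u^2)v|&\le\omega\big(|Jz||\nabla^2v|+|Jv||\nabla^2z|+m|Jz||Jv|\big).
\end{align*}
Trudinger's inequality \cite{Tru} states that
$\int_\Om\exp(c|\nabla u|^2/\|u\|_V^2)\,dx\le C$ for some $c,C>0$. Hence
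$\|\omega\|_{L_4}\le C_R$ if $\eps=\eps(R)$ is small. Also $\|m\|\le C_R$ and
$\|Jz\|_{L_8}\le C\|z\|_V$. By H\"older's inequality, $F:V\to L_1(\Om)$ is
differentiable, and $F$, $F'$ are Lipschitz on bounded sets. The same argument and
an integration by parts give $\Pi'=F$.

Now let $u^i\in V_*$. Lemma~\ref{le:BG} with $N^2=\ln(e+|u^i|_*)$ gives
\[
\|\nabla u^i\|_\infty^2\le C_R\ln(e+|u^i|_*).
\]
Decreasing $\eps$ if necessary, we obtain $\|\omega\|_\infty\le C_RK$. Since
$\|Jz\|_\infty\le C\|\nabla z\|_\infty$, the first two pointwise bounds imply (F2)
and (F4).
\end{proof}

For example, let $\Phi=\exp\big((1+|\xi|^2)^{r/2}\big)$ with $0<r<2$. Then
\eqref{subgauss} holds. Moreover, $\Phi$ is positive and superquadratic, and
$\xi\cdot\Phi_\xi\ge\Phi-C$. So (F1)--(F4) hold after adding a constant to $\Pi$.

\subsection{The Kirchhoff--Boussinesq model}

Let the delay $\tau:W\to[0,h]$ satisfy the condition used in \cite{CR}: for some
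$\delta>0$ and $|\va^i|_W\le R$,
\begin{equation}\label{tau}
|\tau[\va^1]-\tau[\va^2]|\le C_R\max_{\theta\in[-h,0]}
\|\va^1(\theta)-\va^2(\theta)\|_{H^{2-\delta}} .
\end{equation}
This holds, for instance, if $\tau$ is a smooth function of finitely many point
values or spatial averages of $\va$.

\begin{corollary}\label{co:KB}
Consider \eqref{KB} with clamped boundary conditions. Let $p\ge4$,
$a,\sigma\in\R$, $h>0$, $q\in H$, and let \eqref{tau} hold.
\begin{enumerate}
\item Under (G1), all conclusions of Theorem~\ref{th:wp} hold.
\item Under (G1)--(G3), Theorem~\ref{th:qs} applies. If in addition $p>4$ or
$\sigma=0$, then all conclusions of Theorem~\ref{th:attr} hold. For $p=4$ and
$\sigma\ne0$ they hold whenever there is a bounded absorbing set.
\end{enumerate}
\end{corollary}

\begin{proof}
Take
\[
\Phi(s,\xi)=\tfrac1p|\xi|^p+\sigma s|\xi|^2+{\rm const},\qquad
M(\va)=a\va(-\tau[\va])-\sigma|\nabla\va(0)|^2 .
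\]
Then
$F(u)=-\dv(|\nabla u|^{p-2}\nabla u)-\sigma\Delta(u^2)+\sigma|\nabla u|^2-q$, so
\eqref{eq} coincides with \eqref{KB}. Proposition~\ref{pr:local} applies.

We have $\|u\|_\infty\le C\|\nabla u\|_{L_p}$ and
$\int_\Om|u||\nabla u|^2\le C\|\nabla u\|_{L_p}^3$, where $3<p$. Hence, for a
suitable constant in $\Phi$, \eqref{lower} holds and $\cP(u)$ is comparable to
$1+\|u\|_V^2+\|\nabla u\|_{L_p}^p$. The identity
\[
(F(u),u)=\|\nabla u\|_{L_p}^p+3\sigma\int_\Om u|\nabla u|^2dx-(q,u)
\]
then gives (F3).

We may assume that $\delta\le1/2$. For $|\va^i|_W\le R$,
\[
\|M(\va^1)-M(\va^2)\|\le|a|R\,|\tau[\va^1]-\tau[\va^2]|
+|a|\max_\theta\|\va^1(\theta)-\va^2(\theta)\|
+C_R\|\nabla\va^1(0)-\nabla\va^2(0)\|_{L_4}.
\]
This gives (M1), because $H^{3/2}(\Om)\subset W^{1,4}(\Om)$. Finally,
\[
\|M(\va)\|^2\le C\big(a^2\cE(\va)^{2/p}+\sigma^2\cE(\va)^{4/p}\big).
\]
This gives (M2) for $p\ge4$, and (M3) if $p>4$ or $\sigma=0$. For the last
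statement, note that if the ball of radius $R$ is absorbing, then the set of all
$\va$ with $\sup_{t\ge0}|S_t\va|_W\le R$ is closed, bounded, forward invariant and
absorbing.
\end{proof}

\subsection{Von Karman and Berger models}

The classical critical forces also fit the scheme, so Theorem~\ref{th:attr} applies
to them with the nonlinear dampings (G1)--(G3). They are continuous polynomial maps
from $V$ into $H$ which satisfy (F1)--(F3), see \cite{CL08,CL10}. Only (F4) has to
be checked.

For the Berger force $F(u)=-(\kappa\|\nabla u\|^2-\mu)\Delta u-q$, $\kappa>0$, we
have
\[
F(u^1)-F(u^2)-F'(u^2)z
=-2\kappa(\nabla u^2,\nabla z)\Delta z-\kappa\|\nabla z\|^2\Delta u^1,
\]
and (F4) is immediate.

The von Karman force is $F(u)=-[u,v(u,u)+F_0]-q$ with $F_0\in H^4(\Om)$. Here
$v(u,w)\in V$ solves $\Delta^2v=-[u,w]$, and the bracket can be written as
\[
[u,w]=\pd_{12}(\pd_1u\,\pd_2w+\pd_2u\,\pd_1w)
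-\pd_{11}(\pd_2u\,\pd_2w)-\pd_{22}(\pd_1u\,\pd_1w).
\]
We use the Schauder estimate in divergence form \cite{ADN}: if $v\in V$ and
$\Delta^2v=\sum\pd_{ij}f_{ij}$, then
$\|v\|_{C^{2,\alpha}}\le C\sum\|f_{ij}\|_{C^\alpha}$. It gives
$\|v(u,w)\|_{C^{2,\alpha}}\le C|u|_*|w|_*$. Since
\[
F(u^1)-F(u^2)-F'(u^2)z=-[z,v(u^1+u^2,z)]-[u^2,v(z,z)],
\]
the $L_2$ norm of this expression is at most $C\big(K|z|_*\|z\|_V+R|z|_*^2\big)$.
This is (F4).

\end{document}
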